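\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=magenta]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\oV}{\overline{V}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
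\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Suciu's Conjecture in its effective form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aprodu, Farkas, Raicu and Suciu which computes the Chen ranks of an arrangement of $n$ hyperplanes in all degrees $q\geq\max\{2,n-1\}$. Separability of the resonance follows from one residue computation. The effective formula follows by splitting the Koszul module along the components of the resonance and degenerating to a product of two free groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a finite set of hyperplanes in $\C^d$, not necessarily through the origin, with complement $M(\A)$ and group $G(\A)\coloneqq\pi_1(M(\A))$. The intersection pattern of the hyperplanes determines the cohomology ring of $M(\A)$ \cite{OS}, though it does not determine $G(\A)$ \cite{Ry}. One would therefore like to know which invariants of the group can be read off from cohomology, and by what formula.

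The \emph{Chen rank} $\theta_q(G)$ of a finitely generated group $G$ is the rank of the $q$-th lower central quotient of $G/G''$. For free groups, $\theta_q(F_m)=(q-1)\binom{m+q-2}{q}$ when $q\geq 2$, see \cite{Ch}. Suciu \cite{Su} predicted that in large degree the Chen ranks of $G(\A)$ are those of a product of free groups, with one factor for each component of the resonance variety. To define this variety, put
\[
V\coloneqq H_1(M(\A),\C),\qquad
I^2(\A)\coloneqq\ker\bigl\{\cup\colon\bw^2V^\vee\to H^2(M(\A),\C)\bigr\}.
\]
The \emph{resonance variety} is
\begin{equation}\label{eq:resonance}
\RR(\A)\coloneqq\{0\}\cup\bigl\{a\in V^\vee : 0\neq a\wedge b\in I^2(\A)\text{ for some }b\in V^\vee\bigr\}.
\end{equation}
Aprodu, Farkas, Raicu and Suciu recently proved the conjecture, with an effective bound \cite[Theorem 1.1]{AFRS3}. The purpose of this note is to give a simpler proof of their result.

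\begin{theorem}\label{thm:main}
Let $h_m(\A)$ be the number of irreducible components of $\RR(\A)$ of dimension $m$. For every arrangement $\A$ and every $q\geq\max\{2,|\A|-1\}$,
\[
\theta_q\bigl(G(\A)\bigr)=\sum_{m\geq2}h_m(\A)\,\theta_q(F_m)=(q-1)\sum_{m\geq 2}h_m(\A)\binom{m+q-2}{q}.
\]
\end{theorem}

The passage from groups to commutative algebra is due to Papadima and Suciu \cite{PS1,PS2}. If $K\subseteq\bw^2V$ is the subspace with $K^\perp=I^2(\A)$ and $W(V,K)$ is its Koszul module (see \S\ref{sec:koszul}), then
\begin{equation}\label{eq:PS}
\theta_{q+2}\bigl(G(\A)\bigr)=\dim W_q(V,K)\qquad\text{for all }q\geq0.
\end{equation}
A subspace $P\subseteq V^\vee$ is called \emph{isotropic} if $\bw^2P\subseteq K^\perp$, and \emph{separable} if $(P\wedge V^\vee)\cap K^\perp\subseteq\bw^2P$. Following \cite{AFRS1}, the resonance is \emph{strongly isotropic} if its irreducible components are linear subspaces with both properties. On the way to Theorem~\ref{thm:main} we also reprove \cite[Theorem 1.2]{AFRS3}.

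\begin{theorem}\label{thm:separable}
For every arrangement $\A$, the variety $\RR(\A)$ is strongly isotropic.
\end{theorem}

Cohen and Schenck \cite{CS} obtained the Chen ranks formula for $q\gg0$ under hypotheses of this kind, and verified them for essential components. According to \cite{AFRS2}, their argument for the remaining components is incorrect. The existing proof of Theorem~\ref{thm:main} has two parts. In \cite{AFRS3}, Theorem~\ref{thm:separable} is derived from the description of the resonance by multinets \cite{LY,FY,DPS}, through an analysis of rank-two flats and of weighted graph Laplacians. The effective formula is then supplied by the main theorem of \cite{AFRS2}. Its proof blows up a Grassmannian along a union of sub-Grassmannians and develops a version of Bott vanishing on the blow-up.

We replace both parts. For the first, we treat cohomology classes as logarithmic forms. The forms in a resonance component are proportional over the field of rational functions, and their ratios generate a subfield. Taking residues relative to this subfield gives separability, together with the linearity and isotropy of the components. Neither flats nor multinets appear.

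For the second part we work on projective space, where only the cohomology of line bundles is needed. In degrees $q\geq\dim V-3$, every Koszul module is a direct sum of contributions from the connected components of its projective resonance (Proposition~\ref{prop:split}). Given a strongly isotropic component, we rescale the directions normal to it. This degenerates $K$ to the subspace defining a product of two free groups, whose Koszul module is evident. Semicontinuity then determines the contribution of the component.

Apart from \eqref{eq:PS} and basic algebraic geometry, the proof quotes two classical facts: Brieskorn's theorem on logarithmic forms, and the exactness of the Buchsbaum--Rim complex of a surjection. No result of \cite{AFRS1,AFRS2,AFRS3} is assumed.

Several of the tools are borrowed. Passing to ratios of proportional closed forms is the method of Castelnuovo and de Franchis, and centralizers were used in this context in \cite{AFRW,AFRS3}. Lemma~\ref{lem:residue} is a variant of a lemma of Ax \cite{Ax}, see also Rosenlicht \cite{Ro}. Hypercohomology was applied to Koszul modules with vanishing resonance in \cite{AFPRW}. The vanishing computation in Proposition~\ref{prop:split} follows the one made by Raicu and Sam \cite[\S3]{RS} for exact Buchsbaum--Rim complexes in a bigraded setting. The use of such complexes when they are not exact goes back to \cite{GLP}. What appears to be new is the residue proof of separability, the splitting, and the degeneration.

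\section{Preliminaries}

We fix notation and state the facts that will be used.

\subsection{Koszul modules}\label{sec:koszul}
Let $V$ be a complex vector space of dimension $n$, let $S=\Sym V$, and let $K\subseteq\bw^2V$ be any subspace. The \emph{Koszul module} $W(V,K)$ is the graded $S$-module generated in degree $0$ by $\bw^2V/K$, subject to the relations
\begin{equation}\label{eq:jacobi}
u\cdot(v\wedge w)-v\cdot(u\wedge w)+w\cdot(u\wedge v)=0,\qquad u,v,w\in V.
\end{equation}
The variety $\RR(V,K)$ is defined by \eqref{eq:resonance}, with $K^\perp$ in place of $I^2(\A)$. Exactness of the Koszul complex identifies $W_q(V,0)$ with the kernel of the multiplication $V\otimes S_{q+1}\to S_{q+2}$, so that
\begin{equation}\label{eq:free}
\dim W_q(V,0)=(q+1)\binom{n+q}{q+2}.
\end{equation}

If $n\leq1$, then the module and the resonance are zero and all our statements are trivial. We assume $n\geq2$ from now on. Let $\PP$ be the projective space of lines in $V^\vee$. The Euler sequence
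\begin{equation}\label{eq:euler}
0\lra\Omega_\PP(2)\lra V\otimes\OO_\PP(1)\lra\OO_\PP(2)\lra0
\end{equation}
gives $W_q(V,0)=H^0(\PP,\Omega_\PP(q+2))$ for $q\geq0$. In particular $K$ is a space of sections of $\Omega_\PP(2)$, and
\begin{equation}\label{eq:coker}
W_q(V,K)=\coker\bigl\{K\otimes H^0(\PP,\OO_\PP(q))\to H^0(\PP,\Omega_\PP(q+2))\bigr\}.
\end{equation}
At a point $[a]$, the transpose of the evaluation map $K\otimes\OO_\PP\to\Omega_\PP(2)$ is the map $V^\vee/\C a\to K^\vee$ given by $b\mapsto(a\wedge b)|_K$. Hence evaluation fails to be surjective exactly on the projectivization of $\RR(V,K)$. This also shows that $\RR(V,K)$ is Zariski closed.

\subsection{Logarithmic forms and centralizers}\label{sec:forms}
For each $H\in\A$ choose an affine-linear equation $\ell_H$, and set $e_H\coloneqq d\ell_H/\ell_H$. Brieskorn's theorem \cite{Br} (see also \cite[\S5.4]{OT}) states that the $\C$-algebra of differential forms generated by the $e_H$ maps isomorphically onto $H^*(M(\A),\C)$. So the $e_H$ form a basis of $V^\vee$, and an element of $\bw^2V^\vee$ lies in $I^2(\A)$ if and only if the $2$-form it defines is zero.

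Let $L$ be the field of rational functions on $\C^d$. We view $V^\vee$ inside the $L$-vector space $\Omega_{L/\C}$ of rational $1$-forms. The \emph{centralizer} of a non-zero $a\in V^\vee$ is then
\begin{equation}\label{eq:cent}
\Cent(a)\coloneqq\bigl\{b\in V^\vee: a\wedge b\in I^2(\A)\bigr\}=V^\vee\cap La.
\end{equation}
The second description shows that $\Cent(a)$ is isotropic. By definition, $a\in\RR(\A)$ if and only if $\dim\Cent(a)\geq2$.

\subsection{The Buchsbaum--Rim complex}\label{sec:BR}
Let $\alpha\colon\EE\to\FF$ be a map of vector bundles on a complex variety $X$, with $\FF$ of rank $f\geq1$. Its \emph{Buchsbaum--Rim complex} is a bounded complex
\[
\cdots\lra\mathcal B_3\lra\mathcal B_2\lra\EE\overset{\alpha}{\lra}\FF\lra0,
\qquad
\mathcal B_j=\bw^{f+j-1}\EE\otimes\Sym^{j-2}(\FF^\vee)\otimes\det\FF^\vee .
\]
Its formation commutes with isomorphisms and with pull-back, and it is exact on the open set where $\alpha$ is surjective. See \cite[\S A2.6 and Theorem A2.10]{Ei}, or \cite[\S3]{RS} for this global form. If $\EE$ has rank less than $f$, then all the $\mathcal B_j$ vanish and these assertions are trivial. We place $\FF$ in cohomological degree $0$.

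We also record a general remark. Let $\CC$ be a bounded complex of sheaves on $X$ which is exact outside a disjoint union $Z_1\sqcup\dots\sqcup Z_r$ of closed sets, and put $U_t\coloneqq X\setminus\bigcup_{t'\neq t}Z_{t'}$. Then restriction gives an isomorphism of hypercohomology groups
\begin{equation}\label{eq:excision}
\HH^0(X,\CC)\overset{\sim}{\lra}\bigoplus_{t=1}^r\HH^0(U_t,\CC).
\end{equation}
Indeed, each cohomology sheaf $\mathcal H$ of $\CC$ is supported on $\bigsqcup Z_t$, so $H^i(X,\mathcal H)=\bigoplus_tH^i(U_t,\mathcal H)$ for all $i$. Restriction is thus already an isomorphism on the $E_2$ page of the spectral sequence $H^i(\mathcal H^j)\Rightarrow\HH^{i+j}$.

\section{Separability via residues}

In this section $V$ is attached to an arrangement $\A$, as in \S\ref{sec:forms}. Theorem~\ref{thm:separable} will follow from a statement about centralizers which presupposes nothing about the components of $\RR(\A)$. We call a subspace of $V^\vee$ \emph{rational} if it is spanned by integer combinations of the $e_H$.

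\begin{theorem}\label{thm:cent}
For every non-zero $a\in\RR(\A)$, the subspace $\Cent(a)$ is rational and separable.
\end{theorem}

\subsection{Residues relative to a subfield}

\begin{lemma}\label{lem:residue}
Let $\C\subseteq k\subseteq L$ be an intermediate field, and let $N$ be the kernel of $V^\vee\to\Omega_{L/k}$.
\begin{enumerate}
\item The subspace $N$ is rational.
\item Let $f_1,\dots,f_m\in k$ be linearly independent over $\C$. If $g_1,\dots,g_m\in V^\vee$ satisfy $\sum_if_ig_i=0$ in $\Omega_{L/k}$, then every $g_i$ lies in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a normal integral projective $k$-scheme $Y$ with function field $L$. For a prime divisor $D\subset Y$ and $g=\sum_Hc_He_H\in V^\vee$, set
\[
\res_D(g)\coloneqq\sum_Hc_H\ord_D(\ell_H)\in\C .
\]
These linear forms have integer coefficients, so $N'\coloneqq\bigcap_D\ker(\res_D)$ is rational.

Let $z$ be a uniformizer of the local ring $R=\OO_{Y,D}$. As the characteristic is zero, $Y$ and $D$ are smooth over $k$ at the generic point of $D$. Thus $\Omega_{R/k}\subseteq\Omega_{L/k}$ is a free $R$-module with a basis containing $dz$. Writing each $\ell_H$ as a unit times a power of $z$, we find
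\[
g\equiv\res_D(g)\,\frac{dz}{z}\pmod{\Omega_{R/k}}\qquad\text{for all }g\in V^\vee.
\]
Now $dz/z\notin\Omega_{R/k}$, and the non-zero elements of $k$ are units of $R$. A relation as in (2) therefore forces $\sum_if_i\res_D(g_i)=0$. By linear independence, $\res_D(g_i)=0$ for all $i$ and $D$. This proves (2) with $N'$ in place of $N$. The case $m=1$, $f_1=1$ gives $N\subseteq N'$.

It remains to check that $N'\subseteq N$, and it suffices to consider $g=\sum_Hc_He_H\in N'$ with integer coefficients. Then $g=du/u$, where $u=\prod_H\ell_H^{c_H}$ has order zero along every $D$. Since $Y$ is normal, $u$ lies in $H^0(Y,\OO_Y)$, which is a finite field extension of $k$. Hence $du=0$ in $\Omega_{L/k}$, that is, $g\in N$.
\end{proof}

\subsection{The components of the resonance}

\begin{proof}[Proof of Theorem~\ref{thm:cent}]
By \eqref{eq:cent}, the space $P=\Cent(a)$ has a basis $b_i=f_ia$, where $f_1,\dots,f_m\in L$ are linearly independent over $\C$. The forms $a$ and $b_i$ are closed, so $df_i\wedge a=0$, that is, $df_i\in La$. Since $m\geq2$, some $df_i$ is non-zero. For the field $k\coloneqq\C(f_1,\dots,f_m)$ we obtain
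\[
\Omega_{L/k}=\Omega_{L/\C}\Big/\sum_iL\,df_i=\Omega_{L/\C}/La .
\]
The kernel $N$ in Lemma~\ref{lem:residue} is therefore $V^\vee\cap La=P$, and so $P$ is rational.

Let $\omega=\sum_ib_i\wedge g_i$ be an element of $(P\wedge V^\vee)\cap I^2(\A)$. The $2$-form $a\wedge\sum_if_ig_i$ vanishes, which means that $\sum_if_ig_i=0$ in $\Omega_{L/k}$. By Lemma~\ref{lem:residue}(2) all the $g_i$ lie in $P$, hence $\omega\in\bw^2P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separable}]
We may assume $\RR(\A)\neq\{0\}$. For $0\neq a\in\RR(\A)$, the space $\Cent(a)$ is isotropic of dimension at least two, so it is contained in $\RR(\A)$. Thus $\RR(\A)$ is the union of these centralizers. They are rational, so there are at most countably many of them. An irreducible complex variety is not a countable union of proper closed subsets. Each irreducible component of $\RR(\A)$ is therefore contained in one of the centralizers, and equals it by maximality. It is isotropic by \eqref{eq:cent} and separable by Theorem~\ref{thm:cent}.
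\end{proof}

\section{The effective formula via degeneration}

We now let $K\subseteq\bw^2V$ be arbitrary, with $\dim V=n\geq2$. Throughout this section we fix an integer
\[
q\geq\max\{0,n-3\}.
\]
Our aim is a new proof of the following result, which is \cite[Theorem 1.1]{AFRS2}.

\begin{theorem}\label{thm:effective}
If $\RR(V,K)$ is strongly isotropic, with non-zero components $P_1,\dots,P_r$, then
\[
\dim W_q(V,K)=\sum_{t=1}^r\dim W_q(P_t^\vee,0).
\]
\end{theorem}

In \S\ref{sec:split} we write $W_q(V,K)$ as a sum of local contributions, and in \S\ref{sec:bounds} we bound these from both sides. Theorems~\ref{thm:effective} and~\ref{thm:main} are deduced in \S\ref{sec:end}.

\subsection{Splitting along the resonance}\label{sec:split}
Since we shall vary the inclusion of $K$, we consider any linear map $\kappa\colon K\to\bw^2V$, injective or not. We write $W_q(\kappa)\coloneqq W_q(V,\kappa(K))$, and we denote by $\bR(\kappa)\subseteq\PP$ the projectivization of $\RR(V,\kappa(K))$. Let
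\[
\CC(\kappa)\colon\quad\cdots\lra\CC_2\lra\CC_1=K\otimes\OO_\PP(q)\lra\CC_0=\Omega_\PP(q+2)\lra0
\]
be the Buchsbaum--Rim complex of the map $K\otimes\OO_\PP\to\Omega_\PP(2)$ induced by $\kappa$, twisted by $\OO_\PP(q)$. It is exact outside $\bR(\kappa)$, and its terms do not depend on $\kappa$.

\begin{definition}
The \emph{contribution} of an open and closed subset $Z$ of $\bR(\kappa)$ is
\[
W_q(\kappa;Z)\coloneqq\HH^0\bigl(U,\CC(\kappa)\bigr),\qquad\text{where } U=\PP\setminus\bigl(\bR(\kappa)\setminus Z\bigr).
\]
\end{definition}

\begin{proposition}\label{prop:split}
The natural map $H^0(\PP,\CC_0)\to\HH^0(\PP,\CC(\kappa))$ induces an isomorphism $W_q(\kappa)\cong\HH^0(\PP,\CC(\kappa))$. Consequently, if $\bR(\kappa)=Z_1\sqcup\dots\sqcup Z_r$ with each $Z_t$ closed, then
\[
W_q(\kappa)\cong\bigoplus_{t=1}^rW_q(\kappa;Z_t).
\]
\end{proposition}

\begin{proof}
The bundle $\FF=\Omega_\PP(2)$ has rank $n-1$ and determinant $\OO_\PP(n-2)$. For $j\geq2$, the term $\CC_j$ is thus a direct sum of copies of $\Sym^{j-2}(\FF^\vee)(q+2-n)$. Put $e\coloneqq q-n+3\geq0$. Taking a symmetric power of the dual of \eqref{eq:euler} and twisting, we get an exact sequence
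\begin{multline*}
0\lra\Sym^{j-3}V^\vee\otimes\OO_\PP(e-j)\lra\Sym^{j-2}V^\vee\otimes\OO_\PP(e-j+1)\\
\lra\Sym^{j-2}(\FF^\vee)(q+2-n)\lra0,
\end{multline*}
whose first term is zero if $j=2$. Since $H^i(\PP,\OO_\PP(l))=0$ whenever $i\geq1$ and $l\geq-i$, it follows that
\begin{equation}\label{eq:vanishing}
H^i(\PP,\CC_j)=0\quad\text{for } j\geq2,\ i\geq j-1,\qquad\text{and}\qquad H^1(\PP,\CC_1)=0.
\end{equation}

Consider the spectral sequence $E_1^{-j,i}=H^i(\PP,\CC_j)\Rightarrow\HH^{i-j}(\PP,\CC(\kappa))$. By \eqref{eq:vanishing}, the only terms in total degrees $-1$ and $0$ which can be non-zero are $H^0(\PP,\CC_1)$ and $H^0(\PP,\CC_0)$. No differential leaves the latter, as it sits in the last column. So $\HH^0$ is the cokernel of $H^0(\PP,\CC_1)\to H^0(\PP,\CC_0)$, which is $W_q(\kappa)$ by \eqref{eq:coker}. The second assertion follows from \eqref{eq:excision}.
\end{proof}

When $\bR(\kappa)$ is empty, this gives $W_q(\kappa)=0$, the vanishing theorem of \cite{AFPRW}.

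\subsection{Two bounds for a contribution}\label{sec:bounds}

\begin{lemma}\label{lem:lower}
Let $P\subseteq V^\vee$ be isotropic for $\kappa(K)$, of dimension at least two. If $Z=\PP(P)$ is open in $\bR(\kappa)$, then $\dim W_q(\kappa;Z)\geq\dim W_q(P^\vee,0)$.
\end{lemma}

\begin{proof}
Isotropy says that $\kappa(K)$ restricts to zero in $\bw^2P^\vee=H^0(Z,\Omega_Z(2))$. Restriction of forms to $Z$ therefore defines a map of complexes $\CC(\kappa)\to\Omega_Z(q+2)$, with the target placed in degree $0$. Hence the restriction map on global sections factors as
\[
W_q(V,0)=H^0(\PP,\CC_0)\lra W_q(\kappa;Z)\lra H^0\bigl(Z,\Omega_Z(q+2)\bigr)=W_q(P^\vee,0).
\]
The composition is surjective, because $W(P^\vee,0)$ is generated by $\bw^2P^\vee$ and $V\to P^\vee$ is surjective.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\kappa_c=\kappa'+c\kappa''$, for $c\in\C$, be a pencil of linear maps $K\to\bw^2V$, and set
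\[
\widetilde\bR\coloneqq\bigl\{(x,c): x\in\bR(\kappa_c)\bigr\}\subseteq\PP\times\Aone.
\]
Let $Z\subseteq\PP$ be a closed set such that $Z\times\Aone$ is an open subset of $\widetilde\bR$. Then
\[
\dim W_q(\kappa_c;Z)\leq\dim W_q(\kappa_0;Z)
\]
for all but finitely many $c$.
\end{lemma}

\begin{proof}
Let $s$ be the coordinate on $\Aone$, and let $\widetilde\CC$ be the twisted Buchsbaum--Rim complex of $\kappa'+s\kappa''$ on $\PP\times\Aone$. It is exact outside the closed set $\widetilde\bR$, and it restricts to $\CC(\kappa_c)$ on the fibre $s=c$. Its terms are the pull-backs of the $\CC_j$, with cohomology $H^i(\PP,\CC_j)\otimes\C[s]$. By \eqref{eq:vanishing}, the spectral sequence used above gives
\[
M\coloneqq\HH^0(\PP\times\Aone,\widetilde\CC)=\coker\bigl\{H^0(\PP,\CC_1)\otimes\C[s]\to H^0(\PP,\CC_0)\otimes\C[s]\bigr\}.
\]
Thus $M$ is a finitely generated $\C[s]$-module. Since cokernels commute with base change, restriction to a fibre induces an isomorphism $M/(s-c)M\cong W_q(\kappa_c)$ for every $c$.

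Apply \eqref{eq:excision} to $Z\times\Aone$ and its complement in $\widetilde\bR$. This gives a decomposition of $\C[s]$-modules $M=M_1\oplus M_2$. Restriction to open sets commutes with restriction to a fibre, so the isomorphism above is the direct sum of two maps
\[
M_1/(s-c)M_1\lra W_q(\kappa_c;Z),\qquad M_2/(s-c)M_2\lra W_q\bigl(\kappa_c;\bR(\kappa_c)\setminus Z\bigr).
\]
Both must then be isomorphisms. Finally, $\dim M_1/(s-c)M_1$ is at least the rank of $M_1$ for every $c$, with equality for all but finitely many $c$.
\end{proof}

\subsection{Degeneration to a product of two free groups}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
Let $P$ be one of the $P_t$. If $0\neq a\in P$ and $a\wedge b\in K^\perp$, then $a\wedge b\in\bw^2P$ by separability, so $b\in P$. This shows that $\dim P\geq2$. As the other components are isotropic, it also shows that they meet $P$ only in $0$. Hence the spaces $\PP(P_t)$ are pairwise disjoint. Write $Z=\PP(P)$, and let $\kappa_1$ be the inclusion of $K$ in $\bw^2V$. By Proposition~\ref{prop:split} and Lemma~\ref{lem:lower}, it suffices to prove that
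\begin{equation}\label{eq:goal}
\dim W_q(\kappa_1;Z)\leq\dim W_q(P^\vee,0).
\end{equation}

Choose a complement, $V^\vee=P\oplus P'$, and let $V=\oV\oplus T$ be the dual decomposition, so that $\oV=P^\vee$ and $T=(P')^\vee$. Then
\[
\bw^2V=\bw^2\oV\oplus(\oV\wedge T)\oplus\bw^2T.
\]
Since $P$ is isotropic, $\kappa_1$ has no component in the first summand. Thus $\kappa_1=\kappa'+\kappa''$, with $\kappa'\colon K\to\oV\wedge T$ and $\kappa''\colon K\to\bw^2T$. The transpose of $\kappa'$ has kernel $(P\wedge P')\cap K^\perp$, which is zero by separability. So $\kappa'$ is surjective, as was observed in \cite[\S3.1]{AFRS1}. We consider the pencil $\kappa_c\coloneqq\kappa'+c\kappa''$.

\medskip
\noindent\emph{The fibre $c=0$.} Here $\kappa_0(K)=\oV\wedge T$, so the Koszul module is generated by $\bw^2\oV\oplus\bw^2T$. By \eqref{eq:jacobi}, $T$ annihilates $\bw^2\oV$ and $\oV$ annihilates $\bw^2T$. The module is therefore a quotient of $W(\oV,0)\oplus W(T,0)$, and
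\[
\dim W_q(\kappa_0)\leq\dim W_q(\oV,0)+\dim W_q(T,0).
\]
Moreover, $\kappa_0(K)^\perp=\bw^2P\oplus\bw^2P'$. The rank of a bivector in this sum is the sum of the ranks of its two components, so a decomposable one lies in a single summand. It follows that $\bR(\kappa_0)=Z\sqcup Z'$, where $Z'=\PP(P')$ if $\dim P'\geq2$, and $Z'=\emptyset$ otherwise. We have $\dim W_q(\kappa_0;Z')\geq\dim W_q(T,0)$: in the first case by Lemma~\ref{lem:lower}, and in the second because $W(T,0)=0$. Proposition~\ref{prop:split} now yields
\begin{equation}\label{eq:special}
\dim W_q(\kappa_0;Z)\leq\dim W_q(\oV,0).
\end{equation}

\medskip
\noindent\emph{The fibres $c\neq0$.} Let $\gamma_c$ be the automorphism of $V$ which is the identity on $\oV$ and multiplication by $c$ on $T$. Then $\bw^2\gamma_c\circ\kappa_1=c\,\kappa_c$. The automorphism of $\PP$ induced by the inverse transpose of $\gamma_c$ is
\begin{equation}\label{eq:flow}
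[a+a']\longmapsto[ca+a'],\qquad a\in P,\ a'\in P'.
\end{equation}
It fixes $Z$, carries $\bR(\kappa_1)$ to $\bR(\kappa_c)$, and identifies $\CC(\kappa_1)$ with $\CC(c\,\kappa_c)\cong\CC(\kappa_c)$. Hence
\begin{equation}\label{eq:general}
W_q(\kappa_c;Z)\cong W_q(\kappa_1;Z)\qquad\text{for all }c\neq0.
\end{equation}

\medskip
\noindent\emph{The other components stay away from $Z$.} The set $B=\bR(\kappa_1)\setminus Z$ is closed in $\PP$, and its points $[a+a']$ have $a'\neq0$. So \eqref{eq:flow} extends across $c=0$ to a morphism
\[
\phi\colon B\times\Aone\lra\PP\times\Aone,\qquad([a+a'],c)\longmapsto([ca+a'],c),
\]
whose image misses $Z\times\Aone$. This image is closed, because $B\times\Aone$ is proper over $\Aone$. By the two preceding steps, $\widetilde\bR$ contains $Z\times\Aone$, and the rest of $\widetilde\bR$ lies in the closed set $\operatorname{Im}(\phi)\cup(Z'\times\{0\})$, which is disjoint from $Z\times\Aone$. Therefore $Z\times\Aone$ is open in $\widetilde\bR$, and Lemma~\ref{lem:upper} applies. Together with \eqref{eq:special} and \eqref{eq:general}, it gives \eqref{eq:goal}.
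\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\dim V=|\A|$, so the hypothesis on $q$ reads $q-2\geq\max\{0,\dim V-3\}$. By Theorem~\ref{thm:separable}, we may apply Theorem~\ref{thm:effective} in degree $q-2$ to the non-zero components $P_1,\dots,P_r$ of $\RR(\A)$. Using \eqref{eq:PS} and \eqref{eq:free}, we conclude that
\[
\theta_q\bigl(G(\A)\bigr)=\sum_{t=1}^r\dim W_{q-2}(P_t^\vee,0)=(q-1)\sum_{m\geq2}h_m(\A)\binom{m+q-2}{q}.\qedhere
\]
\end{proof}

\end{document}
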